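\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\bb}{\mathfrak b}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Central Limit Theorem for Fr\'echet Means\\ in Orthant Spaces and CAT($\kappa$)-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that sample Fr\'echet means on an orthant space satisfy a central limit theorem for every probability measure with finite second moment, and we determine the entire limiting distribution. The theorem extends to all complete CAT($\kappa$)-spaces that are locally conical, or piecewise Riemannian with totally geodesic faces; when $\kappa>0$, the measure is taken to be supported in a ball of radius less than $\pi/(2\sqrt\kappa)$. For such measures on an arbitrary complete CAT($\kappa$)-space, we prove that the central limit theorem is equivalent to directional differentiability of the mean, and that a single non-conical point can make it fail.
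\end{abstract}

\section{Introduction}

The asymptotic behaviour of means on singular spaces was first worked out for particular examples: open books \cite{Ho}, planar cones \cite{HMMN} and the space of phylogenetic trees of \cite{BHV} (cf. \cite{BLO1}, \cite{BLO2} and, for recent statistical developments, \cite{LNH} and \cite{Ja}). Here a Fr\'echet mean of a probability measure $\mu$ on a metric space $X$ is a minimiser $x^*$ of
\[F_\mu(y)=\frac12\int_X d(x,y)^2\,d\mu(x).\]
If $\hat\xi_n$ is the Fr\'echet mean of $n$ independent samples from $\mu$, the problem is to decide whether $\sqrt n\log_{x^*}\hat\xi_n$ converges in distribution on the tangent cone at $x^*$, and to find the limit.

Barden and Le \cite{BL} studied this problem, for strata of any co-dimension, in the orthant spaces of \cite{MOP}. Their main result, Theorem 4 of \cite{BL}, assumes that a limit exists. It also assumes that $\mu$ gives no mass to a set $\mathcal D_{x^*}$ across which the formula for the logarithm map changes, that a certain matrix is integrable, and that certain sets of directions have non-empty interior. It then describes the limit in the interior of a cone that carries it. Mattingly, Miller and Tran \cite{MMT} subsequently obtained a central limit theorem, which includes the boundary of that cone, on locally compact `smoothly stratified' spaces. They express the limit through a variational problem and as a directional derivative of the mean. Besides a localisation condition, which is automatic in non-positive curvature, they require $\mu$ to be \textit{amenable}, meaning that the squared distance has dominated second directional derivatives, and \textit{immured}, meaning that the logarithms of nearby sample means lie in the convex cone generated by the logarithm of the support. The latter condition can fail for a measure with three atoms on an orthant space (Example \ref{ex:normal}).

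Our main result, Theorem \ref{thm:main}, needs none of the assumptions of \cite{BL} just listed, nor that $\mu$ be amenable or immured. On a complete CAT(0)-space that is locally conical or piecewise Riemannian, every measure with finite second moment satisfies
\[\sqrt n\log_{x^*}\hat\xi_n\ \buildrel d\over\longrightarrow\ \argmin_{w\in K}\,\{q(w)-Z(w)\}.\]
Here $K$ is the cone on which the directional derivative of $F_\mu$ at $x^*$ vanishes, $q$ is the second order term of $F_\mu$, and $Z$ is a Gaussian affine function on $K$. Local compactness is not required. The same holds on such CAT($\kappa$)-spaces with $\kappa>0$, for measures supported in any ball of radius less than $\pi/(2\sqrt\kappa)$. This is the largest range of radii that guarantees a unique mean.

We describe the spaces in Section 2. In Section 3 we show that the second order difference quotients of the squared distance are almost monotone in the step length, which both produces $q$ and replaces compactness. Section 4 computes their limit in orthant spaces, including at points of $\mathcal D_{x^*}$, and Section 5 differentiates the mean with respect to the measure. In Section 6 we first prove, in Theorem \ref{thm:iff}, that on an arbitrary complete CAT($\kappa$)-space such differentiability is necessary and sufficient for the central limit theorem. Example \ref{ex:fail} shows that it can fail. We then deduce Theorem \ref{thm:main} and, in Theorem \ref{thm:orth}, make the limit explicit for orthant spaces. This reveals a curvature term, normal to the stratum of $x^*$, that is missing from the covariance in Theorem 4 of \cite{BL}.

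We do not treat measures in positive curvature that lie in no ball of the above size, some of which are allowed in \cite{MMT}. For a stratified space that belongs to neither of our two classes, we obtain only the criterion of Theorem \ref{thm:iff}.

\section{Conical and piecewise Riemannian spaces}

Throughout, $X$ is a complete CAT($\kappa$)-space where, without loss of generality, $\kappa\in\{0,1\}$. If $\kappa=0$ we put $\B=X$. If $\kappa=1$, $\B$ is a fixed open ball of radius $r_0<\pi/2$. A Borel probability measure $\nu$ is \textit{admissible} if it is concentrated on a separable set, has finite second moment and, when $\kappa=1$, is supported in a smaller closed ball concentric with $\B$. It then has a unique Fr\'echet mean $\bb(\nu)$, which lies in $\B$ (\cite{St}, Proposition 4.3, and \cite{Yo}, Theorem B). We write $f(x,y)=\frac12d(x,y)^2$.

\vskip 8pt
\noindent\textbf{The tangent cone}
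\vskip 4pt

The tangent cone $T_p$ is the completed Euclidean cone over the space of directions at $p$. It is a complete CAT(0)-space (\cite{BH}, II.3.19). We denote its metric by $\rho$ and its vertex by $0$, and put $\|w\|=\rho(0,w)$ and
\[\langle v,w\rangle=\|v\|\,\|w\|\cos\angle(v,w)=\tfrac12\{\|v\|^2+\|w\|^2-\rho(v,w)^2\}.\]
For a unit vector $v$, $-\langle v,\cdot\rangle$ is a Busemann function. Hence $\langle v,\cdot\rangle$ is always concave and $\|v\|$-Lipschitz. For $p,x\in\B$, $\log_px$ is the vector of length $d(p,x)$ in the direction of $x$. By the first variation formula (\cite{BH}, II.3.6), the derivative of $f(x,\cdot)$ along a geodesic leaving $p$ with velocity $w$ is $-\langle\log_px,w\rangle$. The corresponding remainder is
\[R_p(x,y)=f(x,y)-f(x,p)+\langle\log_px,\log_py\rangle,\]
which may also be written as
\begin{equation}\label{eq:R}
R_p(x,y)=\tfrac12d(p,y)^2+\tfrac12\{d(x,y)^2-\rho(\log_px,\log_py)^2\}.
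\end{equation}

We shall use the following known inequalities: see \cite{St} for $\kappa=0$, and \cite{BS}, \cite{BBS} and \cite{Sc} for $\kappa=1$. In them, $W_1$ is the Wasserstein distance.

\begin{lemma}\label{lem:basic}
There is $L\geqslant1$, equal to $1$ if $\kappa=0$, such that, for all points of $\B$ and all admissible measures,
\begin{enumerate}
\item[$(i)$] $|f(x,y)-f(x,y')-f(x',y)+f(x',y')|\leqslant L\,d(x,x')\,d(y,y')$;
\item[$(ii)$] $\log_p$ is $L$-Lipschitz and $R_p(x,y)\geqslant-L\,d(p,y)^2$;
\item[$(iii)$] $d(y,\bb(\nu))^2\leqslant2L\{F_\nu(y)-F_\nu(\bb(\nu))\}$;
\item[$(iv)$] $d(\bb(\nu),\bb(\nu'))\leqslant L^2W_1(\nu,\nu')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\kappa=0$, $(i)$ is Reshetnyak's inequality, $(ii)$ is angle comparison and $(iii)$ is the variance inequality. We recall the arguments for $\kappa=1$. Write $f=\psi(1-\cos d)$, where $\psi$ is smooth and convex on $[0,2)$ and $\psi'(1-\cos\theta)=\theta/\sin\theta$. Since the Euclidean cone over $X$ is CAT(0), $1-\cos d$ satisfies $(i)$ with constant $1$. It is also $1$-Lipschitz in each variable, so composition with $\psi$ gives $(i)$.

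Let $\theta=d(p,x)$, $s=d(p,y)$ and $\alpha=\angle_p(x,y)$. Then
\begin{equation}\label{eq:hinge}
\cos d(x,y)\leqslant\cos\theta\cos s+\sin\theta\sin s\cos\alpha .
\end{equation}
This is angle comparison if the perimeter is less than $2\pi$, and otherwise holds because no spherical triangle has perimeter exceeding $2\pi$. It reduces the Lipschitz property of $\log_p$ to that on a spherical cap of radius $2r_0$. With the convexity of $\psi$, it gives
\[f(x,y)-f(x,p)\geqslant(1-\cos s)\,\theta\cot\theta-\theta\sin s\cos\alpha,\]
and so the rest of $(ii)$. If $p=\bb(\nu)$, then $\int\theta\cos\alpha\,d\nu\leqslant0$ by first variation, so that $F_\nu(y)-F_\nu(p)\geqslant(1-\cos s)\int\theta\cot\theta\,d\nu$. Taking $y$ in \eqref{eq:hinge} to be the centre of $\B$, multiplying by $\theta/\sin\theta$ and integrating shows that $\int\theta\cot\theta\,d\nu\geqslant\cos r_0$. This proves $(iii)$.

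For either $\kappa$, add $(iii)$ for $(\nu,\bb(\nu'))$ and for $(\nu',\bb(\nu))$, and integrate $(i)$ against a coupling of $\nu$ and $\nu'$, to obtain $(iv)$.
\end{proof}

For $0<\lambda<1$ and $y,y'\in\B$, the triangle inequality gives
\begin{equation}\label{eq:split}
f(y,y')=\min_z\left\{\frac{f(y,z)}\lambda+\frac{f(z,y')}{1-\lambda}\right\}.
\end{equation}
The minimum is attained at the point $z=\bb((1-\lambda)\delta_y+\lambda\delta_{y'})$, a fraction $\lambda$ of the way from $y$ to $y'$. By $(iv)$, this point moves by at most $L^2t$ when $y$ and $y'$ each move by at most $t$.

\vskip 8pt
\noindent\textbf{Two classes of spaces}

\begin{definition}
$X$ is conical at $p$ if, for some $r>0$, $\log_p$ maps the closed ball of radius $r$ about $p$ isometrically onto that about $0$ in $T_p$. It is locally conical if it is conical at every point.
\end{definition}

Euclidean polyhedral complexes that are locally finite, or that have finitely many shapes of cell, are locally conical (cf. \cite{BH}, Chapter I.7). These include orthant spaces, finite-dimensional CAT(0) cube complexes and simplicial Euclidean buildings. Hilbert spaces are also locally conical.

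\begin{definition}
Let $C$ be a finite complex of convex polyhedral Euclidean cones, called cells, glued isometrically along faces. Suppose that the linear span of each cell carries, near the origin, a smooth Riemannian metric $g$ for which the Euclidean coordinates are normal coordinates and the spans of the faces are totally geodesic, and that these metrics agree on common faces. A Riemannian chart at $p$ is an isometry between a ball about $p$ and a ball about the vertex of such a $C$, with the length metric induced by $g$. The space $X$ is piecewise Riemannian if it has a Riemannian chart at every point.
\end{definition}

Examples are Riemannian manifolds and locally finite spherical or hyperbolic polyhedral complexes. In a chart, rays are geodesics by the Gauss lemma, and $g$ is asymptotically Euclidean at the vertex. Thus $T_p=C$ and the chart is $\log_p$. Near any other point $m$ of the chart, the cells containing $m$ are cut out by totally geodesic hypersurfaces through $m$, so their normal coordinates at $m$ form a chart at $m$.

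\begin{lemma}\label{lem:dom}
Suppose that $X$ is conical at $p\in\B$ or has a Riemannian chart there. Then, for some $r,c>0$, $\log_p$ is a homeomorphism between the closed balls of radius $r$ about $p$ and about $0$, with inverse $\exp_p$, and, whenever $d(p,y)\leqslant r$,
\begin{align}
|R_p(x,y)-\tfrac12d(p,y)^2|&\leqslant c\,d(p,x)^2d(p,y)^2&&\hbox{if }d(p,x)\leqslant r,\label{eq:near}\\
|R_p(x,y)|&\leqslant c\,\{1+d(p,x)\}\,d(p,y)^2&&\hbox{for all }x\in\B.\label{eq:far}
\end{align}
In the conical case, the left side of \eqref{eq:near} is zero.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{eq:R}. In a Riemannian chart, the Gauss lemma gives
\[g_\zeta(\dot\zeta,\dot\zeta)=\|\dot\zeta\|^2+O\big(\|\zeta\|^2\|\dot\zeta\|^2-(\zeta\cdot\dot\zeta)^2\big).\]
The geodesic of $C$ that runs from $v$ to $w$ in unit time spans a flat, possibly degenerate, triangle with the vertex. Along it, the expression in brackets equals $\|v\|^2\|w\|^2-\langle v,w\rangle^2$. Hence $d(\exp_pv,\exp_pw)^2-\rho(v,w)^2$ is at most a constant times $\|v\|^2\|w\|^2$. By angle comparison, it is at least the corresponding difference on the model surface of curvature $\kappa$. That difference is smooth and vanishes, with its first derivatives, where $v=0$ or $w=0$, so it is $O(\|v\|^2\|w\|^2)$. This proves \eqref{eq:near}.

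If $d(p,x)>r$, let $\lambda=r/d(p,x)$ and $x'=\exp_p(\lambda\log_px)$. By \eqref{eq:split}, $f(y,x)\leqslant f(y,x')/\lambda+f(x',x)/(1-\lambda)$, with equality for $y=p$. Subtracting gives $R_p(x,y)\leqslant R_p(x',y)/\lambda$. Together with \eqref{eq:near} and Lemma \ref{lem:basic}$(ii)$, this proves \eqref{eq:far}.
\end{proof}

\section{The second variation of the squared distance}

In this section $X$ is locally conical or piecewise Riemannian. For distinct $p,p'\in\B$, $w\in T_p$, $w'\in T_{p'}$ and small $t>0$, let
\[S^{p,p'}_t(w,w')=\frac{f(\exp_ptw,\exp_{p'}tw')-f(p,p')+t\langle w,\log_pp'\rangle+t\langle w',\log_{p'}p\rangle}{t^2}.\]
We measure the failure of this quotient to increase as $t$ decreases by
\[\omega(p,p')=\lim_{\epsilon\to0}\,\sup\left\{S^{p,p'}_s(w,w')-S^{p,p'}_t(w,w')\ \Big|\ 0<t\leqslant s\leqslant\epsilon,\ \|w\|,\|w'\|\leqslant1\right\}.\]
This is non-negative and symmetric in $p$ and $p'$, and it vanishes if $S_t$ converges uniformly. Since $S_t(cw,cw')=c^2S_{ct}(w,w')$, allowing vectors of length at most $c$ multiplies it by $c^2$.

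\begin{lemma}\label{lem:sub}
If $m$ lies a fraction $\lambda\in(0,1)$ of the way from $p$ to $p'$, then
\[\omega(p,p')\leqslant L^4\left\{\frac{\omega(p,m)}\lambda+\frac{\omega(m,p')}{1-\lambda}\right\}.\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:split} to $\exp_ptw$ and $\exp_{p'}tw'$, where $\|w\|,\|w'\|\leqslant1$. The minimiser has the form $\exp_mtv$ with $\|v\|\leqslant L^2$. Since $\log_pm=\lambda\log_pp'$ and $\log_{p'}m=(1-\lambda)\log_{p'}p$, we obtain
\[S^{p,p'}_t(w,w')=\min_{\|v\|\leqslant L^2}\left\{\frac{\beta(v)}t+\frac{S^{p,m}_t(w,v)}\lambda+\frac{S^{m,p'}_t(v,w')}{1-\lambda}\right\},\]
where $\beta(v)=-d(p,p')\|v\|(\cos\alpha+\cos\alpha')$ and $\alpha,\alpha'$ are the angles that $v$ makes with $\log_mp$ and $\log_mp'$. As $\alpha+\alpha'\geqslant\pi$, we have $\beta\geqslant0$, so that $\beta/s\leqslant\beta/t$ for $t\leqslant s$. The result follows by using the minimiser for $t$ as a competitor for $s$.
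\end{proof}

\begin{proposition}\label{prop:mono}
For all distinct $p,p'\in\B$, $\omega(p,p')=0$.
\end{proposition}

\begin{proof}
It suffices to show that each $p$ has a neighbourhood on which $\omega(p,\cdot)=0$. For then, by compactness, any geodesic can be divided into finitely many pieces, each with one end in the chosen neighbourhood of the other, and Lemma \ref{lem:sub} applies.

Let $0<d(p,m)<r$, with $r$ as in Lemma \ref{lem:dom}. For $y=\exp_ptw$ and $z=\exp_mtv$, where $\|v\|,\|w\|\leqslant1$, the definitions give
\begin{equation}\label{eq:three}
S^{p,m}_t(w,v)=\frac{R_p(z,y)}{t^2}+\frac{R_m(p,z)}{t^2}-\frac{\langle w,\log_pz\rangle-\langle w,\log_pm\rangle}t.
\end{equation}
We claim that the last two terms converge uniformly as $t\to0$. In the conical case, $t\mapsto\log_pz$ is a geodesic in a Euclidean cone, so $f(p,z)=\frac12\|\log_pz\|^2$ is a quadratic polynomial in $t$. In the other case it is a Riemannian geodesic in one of finitely many cells, so $f(p,z)$ has a uniformly bounded third derivative in $t$. Taylor's theorem therefore deals with the second term.

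For the third term we may take $\|w\|=1$, so that $\langle w,\zeta\rangle=\frac12\{1+\rho(0,\zeta)^2-\rho(w,\zeta)^2\}$. In both cases $T_p$ is conical at $\bar m=\log_pm$. By \eqref{eq:far}, applied in $T_p$, these two squared distances agree with their first order expansions at $\zeta=\bar m$ up to $O(\rho(\bar m,\zeta)^2)$, uniformly in $w$. Also, $\log_pz$ is within $O(t^2)$ of the point at time $t$ on a geodesic of $T_p$ from $\bar m$, which has bounded speed and depends only on $v$. This proves the claim.

In the conical case the first term of \eqref{eq:three} is $\frac12\|w\|^2$, and the proof is complete. In the piecewise Riemannian case, \eqref{eq:near} gives
\begin{equation}\label{eq:end}
\omega(p,m)\leqslant2c\,d(p,m)^2.
\end{equation}
We shall show that $\omega(m',m)=0$ for every interior point $m'$ of the geodesic from $p$ to $m$. Then Lemma \ref{lem:sub}, with \eqref{eq:end} for $m'$, gives $\omega(p,m)\leqslant2cL^4d(p,m)\,d(p,m')$, and we may let $m'\to p$.

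The segment $\gamma$ from $m'$ to $m$, of length $l$ say, lies on a ray of the chart at $p$. So it lies in the relative interior of one cell, and a thin tube around it is covered by the cells that contain it. In each of these take Fermi coordinates $(u,\zeta)$, where $u$ is arc length along $\gamma$, slightly extended, and $\zeta$ is a normal vector referred to $m'$ by parallel translation. As the faces are totally geodesic, these coordinates agree on common faces. They identify the tube with the product of an interval and a ball in a finite complex $C'$ of Euclidean cones, and they identify both $T_{m'}$ and $T_m$ with $\R\times C'$. In each cell,
\[g=\{1+k(u,\zeta)+O(\|\zeta\|^3)\}\,du^2+\|d\zeta\|^2+O(\|\zeta\|^2)\big(|du|\,\|d\zeta\|+\|d\zeta\|^2\big),\]
where $k$ is smooth in $u$ and quadratic in $\zeta$. The Christoffel symbols vanish on $\gamma$. So, with error $O(t^3)$, we may replace $\exp_{m'}tw$ and $\exp_mtw'$ by the points with coordinates $tw$ and $(l,0)+tw'$.

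By the remark after \eqref{eq:split}, the geodesic between these points has the form $\tau\mapsto(l\tau+t\alpha(\tau),t\zeta(\tau))$, $0\leqslant\tau\leqslant1$, where $(\alpha,\zeta)$ is a Lipschitz path from $w$ to $w'$ in the ball of radius $2L^2$ in $\R\times C'$. For every path of this form, half the integral of the squared speed is
\[\tfrac12l^2+tl\{\alpha(1)-\alpha(0)\}+t^2I+O(t^3)(1+I_0),\]
where $I_0=\frac12\int_0^1(\dot\alpha^2+\|\dot\zeta\|^2)\,d\tau$ and $I=I_0+\frac12l^2\int_0^1k(l\tau,\zeta)\,d\tau$. The term of order $t$ is the first variation. The difference $I-I_0$ is uniformly bounded, and so is $\inf I$, as the path through the vertex shows. Minimising over such paths gives $S^{m',m}_t(w,w')=\inf I+O(t)$ uniformly, so that $\omega(m',m)=0$.
\end{proof}

\begin{corollary}\label{cor:q}
For all $p,x\in\B$ and $w\in T_p$, the limit
\[q_x(w)=\lim_{t\to0+}t^{-2}R_p(x,\exp_ptw)\]
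exists and is finite.
\end{corollary}

\begin{proof}
The quotient is $\frac12\|w\|^2$ if $x=p$. Otherwise it is $S^{p,x}_t(w,0)$, which is bounded by \eqref{eq:far} and whose upper limit is at most its lower limit by Proposition \ref{prop:mono}.
\end{proof}

\section{The second variation in orthant spaces}

An orthant space $X\subset\R^M$ is determined by a reflexive and symmetric relation of \textit{compatibility} on the coordinate axes. It consists of the vectors $x$ with non-negative coordinates whose axes, meaning those $e$ with $x_e>0$, are pairwise compatible. With the intrinsic metric it is CAT(0) (cf. \cite{MOP} and \cite{BL}). We write $e\not\sim b$ if $e$ and $b$ are incompatible. For a set $E$ of axes, $\R(E)$ is its span, $\mathcal O(E)$ is its open orthant and $P_E$ is the coordinate projection.

We use the following variational form of the description of geodesics in \cite{OP} and \cite{BL}. Let
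\begin{equation}\label{eq:Gamma}
\Gamma(x,y)=\inf\Big\{\sum_e\lambda_ey_e^2+\sum_bx_b^2/\lambda'_b\ \Big|\ \lambda,\lambda'\in(0,\infty)^M,\ \lambda_e\geqslant\lambda'_b\hbox{ if }e\not\sim b\Big\}.
\end{equation}
Call an axis of $y$ \textit{leaving} if it is incompatible with an axis of $x$, and an axis of $x$ \textit{entering} if it is incompatible with an axis of $y$. No axis is both. Only the $\lambda_e$ with $e$ leaving and the $\lambda'_b$ with $b$ entering matter in \eqref{eq:Gamma}, since the other variables can be sent to $0$ or $\infty$ within the constraints so as to contribute nothing. In this reduced problem we drop the primes. In the variables $\log\lambda$, its objective is strictly convex and is coercive on the constraint set, so it has a unique minimiser.

\begin{lemma}\label{lem:dist}
For $x,y\in X$, $d(x,y)^2=\|x-y\|^2+\Gamma(x,y)$, the norm being that of $\R^M$.
\end{lemma}

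\begin{proof}
For a path from $y$ to $x$ on $[0,1]$, let $s_e$ be the first time at which a leaving coordinate $e$ is zero, and $s_b$ the last time at which an entering coordinate $b$ is zero. If $e\not\sim b$, then $0<s_e\leqslant s_b<1$. The integral of the squared speed is at least
\[\sum_{\rm leaving}\frac{y_e^2}{s_e}+\sum_{\rm entering}\frac{x_b^2}{1-s_b}+\sum_{\rm other}(x_j-y_j)^2.\]
For any times satisfying these constraints, equality is attained by interpolating each coordinate linearly on $[0,s_e]$, $[s_b,1]$ or $[0,1]$ respectively, and this path lies in $X$. Now substitute $\lambda=1/s-1$.
\end{proof}

Fix $x^*\in\mathcal O(E)$. Let $N$ consist of the axes outside $E$ that are compatible with all of $E$, and let $X_N=X\cap\R(N)$. Then $T_{x^*}=\R(E)\times X_N$ and $\exp_{x^*}w=x^*+w$. Given $x$, let $A$ and $B$ be the sets of leaving and entering axes for $y=x^*$. Let $r_1>\cdots>r_k$ be the distinct values taken by the minimiser $\lambda$, and let $A_i\subseteq A$ and $B_i\subseteq B$ be the sets on which it takes the value $r_i$. Since each $r_i$ can be varied slightly within the constraints,
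\[r_i=r_i(x)=\|P_{B_i}x\|/\|P_{A_i}x^*\|.\]
The $A_i$ and $B_i$ are the sets in the support of the geodesic, in the terminology of \cite{BL}. The path in the proof of Lemma \ref{lem:dist} recovers their formula
\[\log_{x^*}x=(\Phi(x)-x^*,\,P_Nx),\qquad\Phi(x)=P_Ex-\sum_ir_iP_{A_i}x^*.\]

\begin{definition}\label{def:C}
The convex polyhedral cone $C_i(x)\subseteq\R(A_i)$ consists of the vectors $(\phi_ex^*_e)_{e\in A_i}$, where $\phi$ ranges over the real functions on $A_i\cup B_i$ such that $\phi_e\leqslant\phi_b$ whenever $e\in A_i$, $b\in B_i$ and $e\not\sim b$, and such that
\[\beta_i(\phi):=\sum_{b\in B_i}\phi_bx_b^2/r_i-\sum_{e\in A_i}\phi_er_i(x^*_e)^2=0.\]
For $e\in N$ compatible with every axis of $P_Nx$, $\chi_e(x)$ is the largest $r_i$ for which $e$ is incompatible with an axis in $B_i$. If there is no such $i$, or if $e\in N$ is incompatible with an axis of $P_Nx$, then $\chi_e(x)=0$.
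\end{definition}

If $\phi$ is as in this definition and $g$ is any function on $\R$, then $\phi\pm\epsilon\,g\circ\phi$ satisfy the same inequalities for small $\epsilon$. By optimality of $\lambda$, those inequalities imply that $\beta_i\geqslant0$. Hence
\begin{equation}\label{eq:level}
\beta_i(g\circ\phi)=0.
\end{equation}
Taking $g$ to be an indicator shows that $C_i(x)$ is the line spanned by $P_{A_i}x^*$, unless $\|P_{B'}x\|=r_i\|P_{A'}x^*\|$ for some non-empty proper subsets $A'\subset A_i$ and $B'\subset B_i$. Equalities of this kind are those that occur in the definition of $\mathcal D_{x^*}$ in \cite{BL}.

\begin{proposition}\label{prop:q}
For $p=x^*$, every $x\in X$ and every $w=(u,v)\in\R(E)\times X_N$,
\[2q_x(w)=\|w\|^2+\sum_{i}r_i(x)\dist(P_{A_i}u,C_i(x))^2+\sum_{e\in N}\chi_e(x)\,v_e^2.\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dist}, we must find the coefficient of $t^2$ in $\Gamma(x,x^*+tw)$. Let $F'$ and $B'$ be the sets of leaving and entering axes for $\Gamma(P_Nx,v)$. Let $F''$ consist of the axes of $v$ outside $F'$ that are incompatible with an axis in $B$. For $\Gamma(x,x^*+tw)$, the leaving axes are $A\cup F'\cup F''$ and the entering axes are $B\cup B'$.

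Omit, for the moment, the constraints between $F'$ and $B$. The problem then separates into two. That on $F'\cup B'$ has value $t\,\Gamma(P_Nx,v)$, and its minimiser is proportional to $1/t$. In that on $A\cup F''\cup B$, the optimal $\lambda_e$ for $e\in F''$ is $\max\{\lambda_b\mid b\in B,\ b\not\sim e\}$. By coercivity and uniqueness, the optimal variables on $A\cup B$ converge as $t\to0$ to those for $t=0$, whether or not the terms from $F''$ are included. Hence the omitted constraints hold for small $t$, and
\[\Gamma(x,x^*+tw)=J_t+t\,\Gamma(P_Nx,v)+t^2\sum_{e\in N}\chi_e(x)v_e^2+o(t^2),\]
where $J_t$ is the constrained minimum of $\sum_A\lambda_e(x^*_e+tu_e)^2+\sum_Bx_b^2/\lambda_b$.

To find $J_t$, write $\lambda=r_i\exp(-t\phi)$ on $A_i\cup B_i$. Since $t\phi\to0$ at the minimiser, the only relevant constraints are the inequalities in Definition \ref{def:C}. As $t$ and $t\phi$ tend to zero, the objective is
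\[J_0+t\sum_i\big\{2r_i\,u\cdot P_{A_i}x^*+\beta_i(\phi)\big\}+t^2\Big\{\sum_iV_i(\phi)+o(1+\|\phi\|^2)\Big\},\]
where
\[V_i(\phi)=r_i\sum_{e\in A_i}\big\{u_e^2-2\phi_ex^*_eu_e+\tfrac12\phi_e^2(x^*_e)^2\big\}+\frac1{2r_i}\sum_{b\in B_i}\phi_b^2x_b^2.\]
Each $\beta_i$ is non-negative under the constraints, and $\sum V_i$ has positive definite quadratic part. Comparison with $\phi=0$ therefore shows that the optimal $\phi$ is bounded and has $\beta_i(\phi)=O(t)$. Its limit points give a lower bound for the coefficient of $t^2$, and fixed competitors give an upper bound. So that coefficient is the sum of the minima of the $V_i$ subject to the constraints and to $\beta_i=0$. For such $\phi$, \eqref{eq:level} gives $\beta_i(\phi^2)=0$, so that $V_i(\phi)=r_i\sum_{e\in A_i}(u_e-\phi_ex^*_e)^2$. The result follows.
\end{proof}

\section{Perturbations of Fr\'echet means}

We return to an arbitrary complete CAT($\kappa$)-space. From now on $\mu$ is admissible, $x^*=\bb(\mu)$ and $F=F_\mu$, and we omit the subscript $x^*$ from $T$, $\log$, $\exp$ and $R$. The function
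\[a(w)=-\int\langle w,\log x\rangle\,d\mu(x)\]
on $T$ is convex, Lipschitz and positively homogeneous. It is non-negative by the first variation formula. So
\[K=\{w\in T\mid a(w)=0\}\]
is a closed convex cone. It corresponds to $\mathcal K_\mu$ in \cite{BL} and to the escape cone in \cite{MMT}.

Let $H$ be the Banach space of Lipschitz functions on $K$ that vanish at $0$ and are affine along geodesics, normed by the Lipschitz constant. The Hilbert structure of such spaces is due to Lytchak and Schroeder \cite{LS}. On a cone it has a short proof.

\begin{lemma}\label{lem:H}
$H$ is a Hilbert space. For $x\in\supp\mu$, the restriction $\Psi(x)$ of $\langle\cdot,\log x\rangle$ to $K$ belongs to $H$. The map $\Psi$ is $L$-Lipschitz, $\|\Psi(x)\|\leqslant d(x^*,x)$ and $\int\Psi\,d\mu=0$.
\end{lemma}

\begin{proof}
Each $\ell\in H$ is positively homogeneous, so $\frac12\|\ell\|^2$ is the supremum over $u,v\in K$ of $e_\ell(u,v)=\ell(v)-\ell(u)-\frac12\rho(u,v)^2$. Let $u\oplus v$ be twice the midpoint of $u$ and $v$. This operation is $1$-Lipschitz in each variable, by convexity of the metric, and $\ell(u\oplus v)=\ell(u)+\ell(v)$. Given $u_1,v_1,u_2,v_2\in K$, put $w_0=u_1\oplus u_2$, $w_1=v_1\oplus u_2$ and $w_2=u_1\oplus v_2$, and let $w$ be the midpoint of $w_1$ and $w_2$. By the CAT(0)-inequality,
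\begin{align*}
&e_{\ell+\ell'}(u_1,v_1)+e_{\ell-\ell'}(u_2,v_2)\leqslant e_{\ell+\ell'}(w_0,w_1)+e_{\ell-\ell'}(w_0,w_2)\\
&\qquad\leqslant2\|\ell\|\rho(w_0,w)-\rho(w_0,w)^2+\|\ell'\|\rho(w_1,w_2)-\tfrac14\rho(w_1,w_2)^2\leqslant\|\ell\|^2+\|\ell'\|^2.
\end{align*}
Thus $\|\ell+\ell'\|^2+\|\ell-\ell'\|^2\leqslant2\|\ell\|^2+2\|\ell'\|^2$. Applying this to $\ell\pm\ell'$ gives the reverse inequality, and so the parallelogram law.

On a fixed geodesic in $K$, the amount by which $\langle\cdot,\log x\rangle$ exceeds its linear interpolant at a fixed time is non-negative, is continuous in $x$ and has integral zero. It therefore vanishes on $\supp\mu$, so that $\Psi(x)\in H$. Lemma \ref{lem:basic}$(i)$, applied in $T$, gives $\|\Psi(x)-\Psi(x')\|\leqslant\rho(\log x,\log x')$. The remaining assertions are immediate.
\end{proof}

Let $H_0$ be the closed linear span of $\Psi(\supp\mu)$, a separable Hilbert space. Let $\mathcal H$ be the space of bounded Borel functions $h$ with $\int h\,d\mu=0$. It is separable for the seminorm $\|h\|_*=\int|h(x)|\,d(x^*,x)\,d\mu(x)$. For $h\in\mathcal H$, put
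\[\ell_h(w)=\int h(x)\langle w,\log x\rangle\,d\mu(x),\qquad w\in T.\]
The restriction of $\ell_h$ to $K$ is $\int h\Psi\,d\mu$. These restrictions are dense in $H_0$: if $\ell\in H_0$ is orthogonal to all of them, then its inner product with $\Psi$ is almost everywhere constant, and hence zero. For $t>0$ with $1+th\geqslant0$, define
\[D_t(h)=t^{-1}\log\bb\big((1+th)\mu\big).\]
Then $D_t(0)=0$ and, by Lemma \ref{lem:basic}$(ii)$ and $(iv)$,
\begin{equation}\label{eq:Dlip}
\rho(D_t(h),D_t(h'))\leqslant L^3\|h-h'\|_*.
\end{equation}

\begin{definition}
The Fr\'echet mean is directionally differentiable at $\mu$ if $D_t(h)$ converges in $T$ as $t\to0+$, for every $h\in\mathcal H$.
\end{definition}

In general $\log$ need be neither injective nor surjective near $x^*$. We therefore transfer $F$ to $T$ by
\[Q_t(w)=\inf\big\{t^{-2}(F(y)-F(x^*))\mid y\in\B,\ \log y=tw\big\}\in[0,\infty],\]
so that $Q_t(0)=0$. Since
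\begin{equation}\label{eq:F}
F(y)-F(x^*)=a(\log y)+\int R(x,y)\,d\mu(x),
\end{equation}
we have $Q_t(w)\geqslant a(w)/t-L\|w\|^2$.

\begin{lemma}\label{lem:key}
Let $h\in\mathcal H$, $c=(1+4L^2)\sup|h|$, $ct<1$ and $w_t=D_t(h)$. Then, for all $w\in T$,
\begin{equation}\label{eq:key}
(1+ct)Q_t(w)-\ell_h(w)\geqslant(1-ct)Q_t(w_t)-\ell_h(w_t)+\frac{\rho(w,w_t)^2}{2L^3}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}$(ii)$ and $(iii)$, \eqref{eq:F} and the non-negativity of $a$,
\[\int|R(x,y)|\,d\mu\leqslant\int R(x,y)\,d\mu+2L\,d(x^*,y)^2\leqslant(1+4L^2)\{F(y)-F(x^*)\}.\]
If $\nu=(1+th)\mu$ and $\log y=tw$, then
\[F_\nu(y)-F_\nu(x^*)=F(y)-F(x^*)-t^2\ell_h(w)+t\int h(x)R(x,y)\,d\mu(x),\]
and the last term has modulus at most $ct\{F(y)-F(x^*)\}$. Insert this, for $y$ and for $\bb(\nu)$, in Lemma \ref{lem:basic}$(iii)$ for $\nu$. Then use the Lipschitz property of $\log$ and take the infimum over $y$.
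\end{proof}

\begin{proposition}\label{prop:sub}
Suppose that $t_k\to0$ and that $D_{t_k}(h)\to D(h)$ for every $h\in\mathcal H$. Let
\[Q(w)=\sup_{\epsilon>0}\ \liminf_{k\to\infty}\ \inf_{\rho(w,w')<\epsilon}Q_{t_k}(w').\]
Then there is a unique $L^3$-Lipschitz map $\Lambda:H_0\to K$ with $\Lambda(\ell_h)=D(h)$ for all $h$. For all $\ell\in H_0$ and $w\in K$,
\begin{equation}\label{eq:var}
Q(w)-\ell(w)\geqslant Q(\Lambda(\ell))-\ell(\Lambda(\ell))+\frac{\rho(w,\Lambda(\ell))^2}{2L^3}.
\end{equation}
\end{proposition}

\begin{proof}
The function $Q$ is non-negative and lower semi-continuous, vanishes at $0$ and is infinite outside $K$. Passing to the limit in \eqref{eq:key} gives \eqref{eq:var} with $\ell_h$ in place of $\ell$ and $D(h)$ in place of $\Lambda(\ell)$. Taking $w=0$ shows that $Q(D(h))$ is finite, so that $D(h)\in K$. Adding the inequality for $h$ at $D(h')$ to that for $h'$ at $D(h)$ gives $\rho(D(h),D(h'))\leqslant L^3\|\ell_h-\ell_{h'}\|$, the norm being that of $H$. So $\Lambda$ is well defined on a dense subset of $H_0$ and extends by continuity, and \eqref{eq:var} extends by lower semi-continuity.
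\end{proof}

\begin{proposition}\label{prop:diff}
If $X$ is locally conical or piecewise Riemannian, then the Fr\'echet mean is directionally differentiable at $\mu$. For any sequence $t_k\to0$, the function $Q$ agrees on $K$ with $q=\int q_x\,d\mu(x)$.
\end{proposition}

\begin{proof}
Let $q^t(w)=t^{-2}\int R(x,\exp tw)\,d\mu(x)$. By Corollary \ref{cor:q}, \eqref{eq:far} and dominated convergence, $q^t\to q$ pointwise. Fix a ball about $0$ in $T$. For small $t$, $q^t$ is continuous on this ball and $Q_t=a/t+q^t$ there, by \eqref{eq:F}. The supremum of
\[s^{-2}R(x,\exp sw)-t^{-2}R(x,\exp tw),\]
over $t\leqslant s$ and $w$ in the ball, is lower semi-continuous in $x$ and is dominated by \eqref{eq:far}. It tends to zero with $s$ by Proposition \ref{prop:mono}. Hence so does its integral $\delta(s)$. Since $a\geqslant0$, we have on the ball
\begin{equation}\label{eq:almost}
Q_t\geqslant Q_s-\delta(s)\geqslant q^s-\delta(s)\qquad\hbox{for }t\leqslant s.
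\end{equation}
It follows that $Q\geqslant q$. The reverse inequality holds on $K$, where $Q_t=q^t$.

Now fix $h$, and take the ball large enough to contain all $w_t=D_t(h)$, as we may by \eqref{eq:Dlip}. By \eqref{eq:key} with $w=0$, both $Q_t(w_t)$ and $\vartheta_t=Q_t(w_t)-\ell_h(w_t)$ are bounded for small $t$. Applying \eqref{eq:key} with parameter $s$ at the point $w_t$, and then \eqref{eq:almost}, gives
\[\frac{\rho(w_s,w_t)^2}{2L^3}\leqslant\vartheta_t-\vartheta_s+\delta(s)+O(s)\qquad\hbox{for }t\leqslant s.\]
This shows first that $\limsup\vartheta_s\leqslant\liminf\vartheta_t$, so that $\vartheta_t$ converges, and then that $w_t$ is Cauchy.
\end{proof}

\section{The limiting distribution of sample Fr\'echet means}

Let $\xi_1,\xi_2,\ldots$ be independent with distribution $\mu$, and put
\[\hat\xi_n=\bb\Big(\frac1n\sum_{i=1}^n\delta_{\xi_i}\Big),\qquad\eta_n=\sqrt n\log\hat\xi_n,\qquad Z_n=\frac1{\sqrt n}\sum_{i=1}^n\Psi(\xi_i).\]
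By Lemma \ref{lem:basic}, $\eta_n$ is a continuous function of the sample, so all the $\eta_n$ take values in one closed separable subset of $T$. By Lemma \ref{lem:H} and the central limit theorem in Hilbert space, $Z_n$ converges in distribution to the centred Gaussian vector $Z$ in $H_0$ that has the covariance of $\Psi(\xi_1)$. Thus
\[\E[Z(v)Z(w)]=\int\langle v,\log x\rangle\langle w,\log x\rangle\,d\mu(x),\qquad v,w\in K.\]
The covariance operator is injective on $H_0$, so the support of $Z$ is $H_0$.

\subsection{On the existence of a limiting distribution}

We shall condition on the cells of a finite partition in which the samples fall. The resulting error is controlled by the following bound, whose proof is the leave-one-out argument of \cite{Es}, \cite{BS} and \cite{Sc}.

\begin{lemma}\label{lem:loo}
Let $\zeta_1,\ldots,\zeta_n$ be independent with admissible distributions $\nu_1,\ldots,\nu_n$. Let $\hat y$ be their sample Fr\'echet mean and let $\nu=\frac1n\sum\nu_i$. Then
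\[\E\,d(\hat y,\bb(\nu))^2\leqslant\frac{L^4}{n^2}\sum_{i=1}^n\iint f\,d\nu_i\,d\nu_i.\]
\end{lemma}

\begin{proof}
Let $\hat y_i$ be the sample mean after $\zeta_i$ is replaced by an independent copy $\zeta_i'$. Add Lemma \ref{lem:basic}$(iii)$ for $\nu$ and for the empirical measure, and take expectations. The terms evaluated at $\bb(\nu)$ cancel. By the symmetry between $\zeta_i$ and $\zeta'_i$,
\begin{align*}
\E\,d(\hat y,\bb(\nu))^2&\leqslant\frac Ln\sum_i\E\{f(\zeta'_i,\hat y)-f(\zeta_i,\hat y)\}\\
&=\frac L{2n}\sum_i\E\{f(\zeta'_i,\hat y)-f(\zeta_i,\hat y)+f(\zeta_i,\hat y_i)-f(\zeta'_i,\hat y_i)\}.
\end{align*}
By Lemma \ref{lem:basic}$(i)$ and $(iv)$, the last bracket is at most $L^3d(\zeta_i,\zeta'_i)^2/n$.
\end{proof}

Consider a finite Borel partition of $\supp\mu$, with null cells discarded. Let its cells $U_j$ have masses $p_j$ and conditional distributions $\mu_j$, and put $v_j=\iint f\,d\mu_j\,d\mu_j$. Call the partition \textit{$\epsilon$-fine} if $L^6\sum p_jv_j\leqslant\epsilon^2$. Every finite partition has an $\epsilon$-fine refinement. Indeed, if $(x_i)$ is dense in $\supp\mu$, any refinement of the Voronoi partition of $x_1,\ldots,x_k$ has $\sum p_jv_j\leqslant2\int\min_{i\leqslant k}d(x,x_i)^2\,d\mu$, which tends to zero as $k\to\infty$.

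Let $\mathcal G_n$ be the $\sigma$-field that records the cell of each of $\xi_1,\ldots,\xi_n$, let $\hat p_j$ be the proportion of them in $U_j$, and put
\[h_n=\sqrt n\sum_j(\hat p_j/p_j-1)1_{U_j}.\]
This lies in the finite-dimensional subspace of $\mathcal H$ of functions that are constant on cells. It has bounded fourth moments, and converges in distribution to a Gaussian vector with full support in that subspace. Given $\mathcal G_n$, the samples are independent and the average of their distributions is $(1+h_n/\sqrt n)\mu$. So Lemma \ref{lem:loo} gives
\begin{equation}\label{eq:cond}
\E\big[\rho(\eta_n,D_{1/\sqrt n}(h_n))^2\mid\mathcal G_n\big]\leqslant L^6\sum_j\hat p_jv_j.
\end{equation}

\begin{proposition}\label{prop:approx}
Suppose that $D_{1/\sqrt n}(h)$ converges for every $h\in\mathcal H$ along a sequence of integers $n\to\infty$, and let $\Lambda$ be given by Proposition $\ref{prop:sub}$. Then $\E\,\rho(\eta_n,\Lambda(Z_n))^2\to0$ along that sequence.
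\end{proposition}

\begin{proof}
Take an $\epsilon$-fine partition. By \eqref{eq:cond}, $\eta_n$ is within $\epsilon$ of $D_{1/\sqrt n}(h_n)$ in root mean square. By \eqref{eq:Dlip}, $D_{1/\sqrt n}\to D$ uniformly on bounded subsets of a finite-dimensional space, and $\rho(D_{1/\sqrt n}(h_n),D(h_n))\leqslant2L^3\|h_n\|_*$. So this distance tends to zero in mean square. Finally, $D(h_n)=\Lambda(\ell_{h_n})$ and $\ell_{h_n}=\E[Z_n\mid\mathcal G_n]$ on $K$, and
\[\E\|Z_n-\ell_{h_n}\|^2=\frac12\sum_jp_j\iint\|\Psi(x)-\Psi(x')\|^2\,d\mu_j\,d\mu_j\leqslant L^2\sum_jp_jv_j.\]
Thus $D(h_n)$ is within $L\epsilon$ of $\Lambda(Z_n)$ in root mean square. Let $\epsilon\to0$.
\end{proof}

\begin{theorem}\label{thm:iff}
Let $\mu$ be an admissible measure on any complete ${\rm CAT}(\kappa)$-space. Then $\eta_n$ converges in distribution if and only if the Fr\'echet mean is directionally differentiable at $\mu$. In that case the limit is $\Lambda(Z)$, where $\Lambda:H_0\to K$ is the Lipschitz map with $\Lambda(\ell_h)=\lim_{t\to0+}D_t(h)$.
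\end{theorem}

\begin{proof}
Sufficiency and the form of the limit follow from Proposition \ref{prop:approx}. Suppose conversely that $\eta_n$ converges in distribution, so that it is tight.

We first show that, for each $h$, the sequence $D_{1/\sqrt n}(h)$ is relatively compact. Given $\epsilon>0$, choose a simple function $h'\in\mathcal H$ with $L^3\|h-h'\|_*\leqslant\epsilon$, and an $\epsilon$-fine partition on whose cells $h'$ is constant. Choose $\delta>0$ so that $L^3\|h_n-h'\|_*\leqslant\epsilon$ on the event that $|h_n-h'|<\delta$ on every cell. This event belongs to $\mathcal G_n$, and its probability has a positive lower limit. On it, $\hat p_j\leqslant2p_j$ for large $n$. So, by \eqref{eq:cond}, $\rho(\eta_n,D_{1/\sqrt n}(h_n))\leqslant2\epsilon$ with conditional probability at least $\frac12$. By \eqref{eq:Dlip}, there is therefore $c>0$ such that
\[\PP\big(\rho(\eta_n,D_{1/\sqrt n}(h))\leqslant4\epsilon\big)\geqslant c\qquad\hbox{for all large }n.\]
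Some compact set contains each $\eta_n$ with probability greater than $1-c$, and $D_{1/\sqrt n}(h)$ is eventually within $4\epsilon$ of that set. As $\epsilon$ is arbitrary, the sequence is totally bounded.

By \eqref{eq:Dlip} and a diagonal argument, every sequence of integers tending to infinity has a subsequence along which $D_{1/\sqrt n}(h)$ converges for all $h$. Let two such subsequences give $(Q,\Lambda)$ and $(Q',\Lambda')$. We show that $\Lambda=\Lambda'$ by an argument modelled on the uniqueness of monotone transport maps (cf. \cite{Mc}). By Proposition \ref{prop:approx}, $\eta=\Lambda(Z)$ and $\eta'=\Lambda'(Z)$ have the same distribution. By \eqref{eq:var} with $w=0$, both $Q(\eta)$ and $Q'(\eta')$ are at most $L^3\|Z\|^2$. Hence $\E\,Q(\eta')=\E\,Q(\eta)<\infty$, and likewise for $Q'$. Adding \eqref{eq:var} for $Q$ at $\eta'$ and for $Q'$ at $\eta$ gives
\[L^{-3}\rho(\eta,\eta')^2\leqslant Q(\eta')-Q(\eta)+Q'(\eta)-Q'(\eta').\]
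The right side has expectation zero, so $\eta=\eta'$ almost surely. Since $Z$ has support $H_0$, $\Lambda=\Lambda'$.

Thus the whole sequence $D_{1/\sqrt n}(h)$ converges. For general $t\to0$, take $s=\lceil t^{-2}\rceil^{-1/2}$ and use \eqref{eq:Dlip} with the identity $D_t(h)=(s/t)D_s(th/s)$.
\end{proof}

The condition of Theorem \ref{thm:iff} is not automatic. The following example adapts the known failure of directional differentiability of projections onto planar convex sets (cf. \cite{Sh}).

\begin{example}\label{ex:fail}
Let $\varphi(s)=0$ for $s\leqslant0$ and, for $s>0$, let $\varphi$ interpolate $s^2$ linearly between the points $2^{-k}$, $k\in\mathbb Z$. Let $X$ consist of two Euclidean planes glued along the convex set $C$ of points on or above the graph of $\varphi$. Then $X$ is a proper CAT(0)-space (\cite{BH}, II.11.1), and it is conical at every point except the origin. Let $\mu$ give mass $\frac14$ to each copy of the two points $(\pm1,-1)$, and let $h$ be the first coordinate on these four points.

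By symmetry between the planes, the mean of $(1+th)\mu$ lies in $C$. It is therefore the point of $C$ nearest to $(t,-1)$. In particular, $x^*$ is the origin. For $s=2^{-k}$, the nearest point is the vertex $(s,s^2)$ exactly when $\frac32s\leqslant(t-s)/(1+s^2)\leqslant3s$. If $k\geqslant1$, this holds for both $t=3s$ and $t=4s$. So $\|D_t(h)\|$ has both $\frac13$ and $\frac14$ as limit points, and $\eta_n$ does not converge in distribution.
\end{example}

\subsection{The central limit theorem}

\begin{theorem}\label{thm:main}
Let $X$ be a complete ${\rm CAT}(\kappa)$-space that is locally conical or piecewise Riemannian, and let $\mu$ be any admissible measure on $X$. Then
\[q(w)=\lim_{t\to0+}t^{-2}\{F(\exp tw)-F(x^*)\}=\int q_x(w)\,d\mu(x)\]
exists and is finite for all $w\in K$. For each $\ell\in H_0$, the function $q-\ell$ has a unique minimiser $\Lambda(\ell)$ on $K$. The map $\Lambda$ is Lipschitz, with constant $1$ if $\kappa=0$, and
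\[\E\,\rho\big(\sqrt n\log\hat\xi_n,\,\Lambda(Z_n)\big)^2\longrightarrow0.\]
In particular,
\[\sqrt n\log\hat\xi_n\ \buildrel d\over\longrightarrow\ \eta=\argmin_{w\in K}\,\{q(w)-Z(w)\},\]
and $n\,\E\,d(\hat\xi_n,x^*)^2\to\E\|\eta\|^2$.
\end{theorem}

\begin{proof}
Combine Propositions \ref{prop:sub}, \ref{prop:diff} and \ref{prop:approx}. For the last assertion, $\|Z_n\|^2$ is uniformly integrable because $\E\|Z_n\|^2=\E\|Z\|^2$, and $\|\Lambda(Z_n)\|\leqslant L^3\|Z_n\|$.
\end{proof}

The hypotheses on $\mu$ cannot be dropped. A finite second moment is already necessary on the real line. Equal masses at two antipodal points of a sphere lie in a ball of radius $\pi/2$ and have no unique mean.

\subsection{The limiting distribution in orthant spaces}

We use the notation of Section 4, with $x^*\in\sigma=\mathcal O(E)$. For $v\in X_N$, Lemma \ref{lem:dist} gives $\langle v,P_Nx\rangle=v\cdot x-\frac12\Gamma(P_Nx,v)$. Put
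\[K^\perp=\Big\{v\in X_N\ \Big|\ \int\langle v,P_Nx\rangle\,d\mu(x)=0\Big\},\qquad c_e=1+\int\chi_e(x)\,d\mu(x)\quad(e\in N).\]
For each orthant $\tau$ of $X_N$, let $K_\tau=K^\perp\cap\overline\tau$. The $c_e$ are finite, since $r_i(x)\leqslant\|x\|/\min_{e\in E}x^*_e$. Write $\Pi_C$ for the nearest point projection onto a closed convex cone $C$.

\begin{theorem}\label{thm:orth}
Let $\mu$ be any probability measure with finite second moment on an orthant space.
\begin{enumerate}
\item[$(i)$] $K=\R(E)\times K^\perp$. Each $K_\tau$ is a polyhedral cone, cut out of $\overline\tau$ by finitely many conditions of the forms $v_e=0$ and $v_{e'}\geqslant\alpha_{ee'}v_e$.
\item[$(ii)$] Let $(Z_\sigma,Z^\perp)$ be the centred Gaussian vector with the covariance of the finite-dimensional random vector $(\Phi(\xi_1),\langle\cdot,P_N\xi_1\rangle|_{K^\perp})$. Then $\sqrt n(\hat\xi_n-x^*)$ converges in distribution to $(\eta_\sigma,\eta^\perp)$, where $\eta_\sigma$ is the unique solution $u\in\R(E)$ of
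\[u+\int\sum_ir_i(x)\big\{P_{A_i}u-\Pi_{C_i(x)}(P_{A_i}u)\big\}\,d\mu(x)=Z_\sigma\]
and
\[\eta^\perp=\argmin_{v\in K^\perp}\Big\{\frac12\sum_{e\in N}c_ev_e^2-Z^\perp(v)\Big\}.\]
\item[$(iii)$] Let $G$ be a face of one of the $K_\tau$, with relative interior $G^\circ$. Let $Y$ be the Gaussian vector in the span of $G$ such that $\sum_ec_eY_ev_e=Z^\perp(v)$ for all $v\in G$. Then, for every Borel set $W\subseteq\R(E)\times G^\circ$, the probability that $(\eta_\sigma,\eta^\perp)\in W$ is
\[\PP\Big((\eta_\sigma,Y)\in W,\ \hbox{and }Z^\perp(v)\leqslant\sum_ec_eY_ev_e\hbox{ for all }v\in\bigcup_{K_\tau\supseteq G}K_\tau\Big).\]
\end{enumerate}
\end{theorem}

The finitely many sets $\R(E)\times G^\circ$ partition $K$. So $(iii)$ gives the whole distribution, including its part on the boundary of $K$.

\begin{proof}
$(i)$ We have $a(u,v)=a(u,0)+a(0,v)$. The first term is linear and non-negative, so it is zero, which gives the product decomposition.

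Let $v,\tilde v\in\overline\tau$, and write $\vee$ and $\wedge$ for coordinatewise maximum and minimum. The constraint set in \eqref{eq:Gamma} is closed under both operations. Given competitors for $v$ and $\tilde v$, use their minimum for $v\vee\tilde v$ and their maximum for $v\wedge\tilde v$. By the rearrangement inequality the sum of the two objectives does not increase. Hence $a(0,\cdot)$ is submodular on $\overline\tau$:
\[a(0,v\vee\tilde v)+a(0,v\wedge\tilde v)\leqslant a(0,v)+a(0,\tilde v).\]
So its set of minimisers $K_\tau$ is closed under $\vee$ and $\wedge$ (cf. \cite{To}). For each axis $e$ whose coordinate is not identically zero on $K_\tau$, the closed set $\{v\in K_\tau\mid v_e=1\}$ therefore has a least element $z^e$. Every $v\in K_\tau$ satisfies $v\geqslant v_ez^e$ for these $e$, and its other coordinates vanish. Conversely, any $v\in\overline\tau$ with these properties equals $\bigvee_ev_ez^e$, and so lies in $K_\tau$.

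$(ii)$ With probability tending to one, $\log\hat\xi_n=\hat\xi_n-x^*$. By Proposition \ref{prop:q}, the minimisation in Theorem \ref{thm:main} separates into one over $u$ and one over $v$. The objective for $u$ is strictly convex and differentiable, the gradient of $\frac12\dist(\cdot,C)^2$ being $I-\Pi_C$. This gives the stated equation.

$(iii)$ On $K$, $q$ is a limit of convex functions, since $\exp$ is an isometry near $0$ and $F$ is convex. So a local minimiser of the objective for $v$ is a global one. A minimiser in $G^\circ$ must equal $Y$. Near a point of $G^\circ$, $K^\perp$ is the union of the convex cones $K_\tau$ that contain $G$. The stated inequalities are the first order conditions for $Y$ to minimise the objective on each of those cones.
\end{proof}

Suppose that almost every $C_i(x)$ is a line. Then the equation for $\eta_\sigma$ is linear, with the matrix $I-\E[M^\sigma_{x^*}(\xi_1)]$ of \cite{BL}. If also $G$ is maximal, the inequalities in $(iii)$ hold automatically, and the limit agrees with a Gaussian distribution on $\R(E)\times G^\circ$. This is the form of the conclusion of Theorem 4 of \cite{BL}, except that the covariance there corresponds to taking all $c_e=1$. The next example shows that the factors $c_e$ are needed. In both of the remaining examples, $Q_5$ is the orthant space with axes $u_1,\ldots,u_5$ in which distinct axes are compatible when they are cyclically adjacent.

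\begin{example}\label{ex:normal}
Add to $Q_5$ an axis $u_6$ that is compatible with all the others. Let $\mu$ give mass $\frac13$ to each of
\[2u_1+u_2+2u_6,\qquad2u_1+u_5,\qquad(u_3+u_4)/\sqrt2+u_6.\]
Identifying $u_5$ with $-u_2$, the tangent cone at $u_1+u_6$ is $\R^3$, with coordinates $(w_1,w_2,w_6)$. The logarithms of the atoms are $(1,1,1)$, $(1,-1,-1)$ and $(-2,0,0)$. They sum to zero, so $x^*=u_1+u_6$ and $K=\R^3$. The third atom has $\chi_{u_2}=\chi_{u_5}=1$, and $q(w)=\frac12(w_1^2+\frac43w_2^2+w_6^2)$. Hence
\[\eta=(Y_1,\tfrac34Y_2,Y_2),\]
where $Y_1$ and $Y_2$ are independent centred Gaussian variables with variances $2$ and $\frac23$.

All the hypotheses of Theorem 4 of \cite{BL} hold here, but its conclusion lacks the factor $\frac34$. Its proof treats the normal component of $\log_yx+y$ as constant for $y$ near $x^*$, whereas for the third atom that component is $-y_2/(y_1^2+y_2^2)^{1/2}$. Also, $\eta$ almost surely avoids the plane $w_2=w_6$ generated by the logarithms of the atoms. So $\mu$ is not immured in the sense of \cite{MMT}.
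\end{example}

\begin{example}
On $Q_5$, let $\mu$ give mass $\frac13$ to each of $3u_1+u_2$, $u_1+3u_2$ and $u_3+u_4$. Their logarithms at $u_1+u_2$ are $(2,0)$, $(0,2)$ and $(-2,-2)$, so $x^*=u_1+u_2$. The third atom lies in $\mathcal D_{x^*}$. It has $r_1=1$, and $C_1$ is the half-plane $w_1\leqslant w_2$. Thus
\[q(w)=\tfrac12\|w\|^2+\tfrac1{12}\max(w_1-w_2,0)^2.\]
The difference of the two coordinates of $\eta$ is therefore $\min(Y,\frac34Y)$, where $Y$ is centred Gaussian with variance $\frac83$. So, once $\mu$ charges $\mathcal D_{x^*}$, the limit need be neither Gaussian nor centred, even when $x^*$ lies in a top-dimensional stratum.
\end{example}

\begin{thebibliography}{99}

\bibitem{BL} D. Barden and H. Le (2018). The logarithm map, its limits and Fr\'echet means in orthant spaces. \textit{Proc. London Math. Soc.} \textbf{117}, 751--789. Statements are quoted from the arXiv version.

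\bibitem{BLO1} D. Barden, H. Le and M. Owen (2013). Central limit theorems for Fr\'echet means in the space of phylogenetic trees. \textit{Electron. J. Probab.} \textbf{18}.

\bibitem{BLO2} D. Barden, H. Le and M. Owen (2018). Limiting behaviour of Fr\'echet means in the space of phylogenetic trees. \textit{Ann. Inst. Statist. Math.} \textbf{70}, 99--129.

\bibitem{BHV} L.J. Billera, S.P. Holmes and K. Vogtmann (2001). Geometry of the space of phylogenetic trees. \textit{Adv. Appl. Math.} \textbf{27}, 733--767.

\bibitem{BBS} Y. Boukhateb, V.-E. Brunel and A.J. Stromme (2026). Geometry and barycenters in large CAT($\kappa$) spaces. arXiv:2610.17909.

\bibitem{BH} M.R. Bridson and A. Haefliger (1999). \textit{Metric Spaces of Non-Positive Curvature}. Springer.

\bibitem{BS} V.-E. Brunel and J. Serres (2025). Finite sample bounds for barycenter estimation in geodesic spaces. arXiv:2502.14069.

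\bibitem{Es} P. Escande (2023). On the concentration of the minimizers of empirical risks. arXiv:2304.00809.

\bibitem{Ho} T. Hotz, S. Huckemann, H. Le, J.S. Marron, J.C. Mattingly, E. Miller, J. Nolen, M. Owen, V. Patrangenaru and S. Skwerer (2013). Sticky central limit theorems on open books. \textit{Ann. Appl. Probab.} \textbf{23}, 2238--2258.

\bibitem{HMMN} S. Huckemann, J.C. Mattingly, E. Miller and J. Nolen (2015). Sticky central limit theorems at isolated hyperbolic planar singularities. \textit{Electron. J. Probab.} \textbf{20}.

\bibitem{Ja} A.Q. Jaffe (2026). Phylogenetic inference and the stickiness of Fr\'echet means, via precise asymptotics of an embedded random walk. arXiv:2609.24816.

\bibitem{LNH} L. Lammers, T.M.W. Nye and S.F. Huckemann (2024). Statistics for phylogenetic trees in the presence of stickiness. arXiv:2407.03977.

\bibitem{LS} A. Lytchak and V. Schroeder (2007). Affine functions on CAT($\kappa$)-spaces. \textit{Math. Z.} \textbf{255}, 231--244.

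\bibitem{MMT} J.C. Mattingly, E. Miller and D. Tran (2023). Central limit theorems for Fr\'echet means on stratified spaces. arXiv:2311.09455.

\bibitem{Mc} R.J. McCann (1995). Existence and uniqueness of monotone measure-preserving maps. \textit{Duke Math. J.} \textbf{80}, 309--323.

\bibitem{MOP} E. Miller, M. Owen and J.S. Provan (2015). Polyhedral computational geometry for averaging metric phylogenetic trees. \textit{Adv. Appl. Math.} \textbf{68}, 51--91.

\bibitem{OP} M. Owen and J.S. Provan (2011). A fast algorithm for computing geodesic distances in tree space. \textit{IEEE/ACM Trans. Comput. Biol. Bioinform.} \textbf{8}, 2--13.

\bibitem{Sc} C. Sch\"otz (2026). Weighted power Fr\'echet means in metric spaces with curvature bounded above. arXiv:2610.00501.

\bibitem{Sh} A. Shapiro (1994). Directionally nondifferentiable metric projection. \textit{J. Optim. Theory Appl.} \textbf{81}, 203--204.

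\bibitem{St} K.-T. Sturm (2003). Probability measures on metric spaces of nonpositive curvature. \textit{Contemp. Math.} \textbf{338}, 357--390.

\bibitem{To} D.M. Topkis (1978). Minimizing a submodular function on a lattice. \textit{Oper. Res.} \textbf{26}, 305--321.

\bibitem{Yo} T. Yokota (2016). Convex functions and barycenter on CAT(1)-spaces of small radii. \textit{J. Math. Soc. Japan} \textbf{68}, 1297--1323.

\end{thebibliography}

\end{document}
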